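\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\LT}{LT}
\DeclareMathOperator{\Form}{Form}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\fS}{\mathscr{S}}
\newcommand{\val}[1]{\lVert #1\rVert}

\title{A Canonical Model for the Calculus of\\ Profinite Modal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Berardinis and Ghilardi introduced an infinitary modal sequent calculus and proved that it is complete for profinite modal algebras, and that its Lindenbaum algebras are profinite. Their proof goes through a normal form theorem, and it needs the bound $\kappa$ on the size of conjunctions to exceed a triple exponential in the size of the language. We give a short direct proof, by showing that the canonical Kripke model of the calculus is locally finite. The proof yields completeness for every uncountable regular $\kappa$, and profiniteness as soon as $\kappa$ also exceeds $2^{|G|}$, where $G$ is the set of variables.
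\end{abstract}

\section{Introduction}

Let $L$ be a normal modal logic. A \emph{profinite $L$-algebra} is a cofiltered limit of finite modal algebras validating $L$. De Berardinis and Ghilardi showed in~\cite{DG24} that profinite modal algebras are dual to locally finite Kripke frames and monadic over $\mathbf{Set}$. In~\cite{DG25} they found a matching proof system, by adding modal rules to the infinitary sequent calculus of Maehara and Takeuti~\cite{MT,Tak}. Besides $L$, the system depends on a set $G$ of variables, a theory $T$, and a regular cardinal $\kappa$ bounding the size of conjunctions and disjunctions. Their main result~\cite[Theorems 6 and 7]{DG25} says that if
\[
\kappa>2^{2^{2^{\lambda}}},\qquad\text{where }\lambda=\max(\aleph_0,|G|),
\]
then the Lindenbaum algebra of the calculus is a profinite $L$-algebra, and the calculus is complete for profinite $L$-algebras.

The proof in~\cite{DG25} has several stages. Infinitary distributive laws, Boolean and modal, are derived inside the calculus. A transfinite induction then reduces every formula to a normal form, and a count of normal forms shows that the Lindenbaum algebra is a complete lattice. Finally, profiniteness is obtained from a characterization by infinitary identities, which rests on the atomicity of completely distributive Boolean algebras and on Thomason duality.

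The aim of this paper is to replace all these stages by a canonical model argument. Its worlds are the unprovable partitions of the set of formulas. The key observation is that \emph{on any set of fewer than $\kappa$ worlds, every subset is cut out by a formula}. We use it three times. On a countable set of worlds, it shows that the model is locally finite. On a finite set, it shows that the frame validates $L$. On the set of all worlds, which is small because each world is described by a finite model, it shows that the Lindenbaum algebra is the full powerset algebra. The resulting statements are stronger than those of~\cite{DG25}: completeness holds for all uncountable regular $\kappa$, and profiniteness holds if in addition $\kappa>2^{|G|}$.

Several ingredients come from earlier work. Canonical models are standard, and so is the fact that a finite model whose points are separated by formulas is based on a frame for its logic~\cite{CZ}. For Kripke completeness of other infinitary modal systems see Radev~\cite{Radev}, Segerberg~\cite{Seg}, who uses canonical models, and the recent paper~\cite{MPS}. Our Lemma~\ref{lem:ext} is a form of the generalized cut principle of infinitary proof theory (see~\cite[\S22]{Tak}, and the `cut for sets' of~\cite{SS}). Adding $\neg\bigvee S$ to a set $S$ before invoking the local finiteness rule is a device from~\cite[Remark 1]{DG25}. What is new here is the proof that the canonical model of this calculus is locally finite, and the use of that fact in place of normal forms. No result of~\cite{DG24,DG25} is used in the proofs.

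Sections~\ref{sec:pre} and~\ref{sec:calc} recall the algebras and the calculus. Section~\ref{sec:sem} contains the proof, and Section~\ref{sec:concl} has some closing comments.

\section{Profinite Algebras and Kripke Frames}\label{sec:pre}

A \emph{modal algebra} is a Boolean algebra with an operator $\Box$ preserving finite meets. It is an \emph{$L$-algebra} if it validates all formulas of $L$. Every Kripke frame $(W,\prec)$ gives a modal algebra $\Pow(W)$, where
\[
\Box X=\{w\in W\mid u\in X\text{ whenever }w\prec u\}.
\]
Up to isomorphism, every finite modal algebra arises in this way from a finite frame~\cite{CZ}. We allow the empty frame.

A subset $U\subseteq W$ is a \emph{generated subframe} if it is closed under $\prec$-successors. In that case the restriction $X\mapsto X\cap U$ preserves $\Box$, complements, and arbitrary unions and intersections. We write $w^*$ for the set of points reachable from $w$ in $n\geq0$ steps, and call $W$ \emph{locally finite} if every $w^*$ is finite. Since $w^*$ is a generated subframe, the truth of a formula at $w$, finitary or not, depends only on the restriction of the model to $w^*$.

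\begin{defn}
A \emph{profinite $L$-algebra} is a modal algebra isomorphic to the limit of a cofiltered diagram of finite $L$-algebras.
\end{defn}

Such a limit $M$ consists of the compatible families in a product $\prod_i M_i$ of finite algebras. The maps of the diagram preserve all meets and joins, because their domains are finite. Hence $M$ is complete, and its meets, joins and order are computed componentwise.

The following is the easy direction of the duality of~\cite{DG24}.

\begin{lem}\label{lem:limit}
Let $W$ be a frame in which every $w^*$ is finite and validates $L$. Then $\Pow(W)$ is a profinite $L$-algebra.
\end{lem}

\begin{proof}
The finite generated subframes $U\subseteq W$ form a directed family with union $W$, and each of them validates $L$. A subset of $W$ is the same thing as a family of subsets of the $U$'s that is compatible with restriction. Thus $\Pow(W)$ is the limit of the finite $L$-algebras $\Pow(U)$.
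\end{proof}

\section{The Infinitary Calculus}\label{sec:calc}

In this section we describe the calculus $\T=(G,\kappa,L,T)$ of~\cite{DG25}, with no change to its rules.

\subsection{Formulae}

Let $G$ be a set and $\kappa$ an infinite regular cardinal. The set $F=\Form_\kappa(G)$ of \emph{formulas} is the least set that contains $G$, is closed under $\neg$ and $\Box$, and contains $\bigwedge S$ and $\bigvee S$ whenever $S\subseteq F$ and $|S|<\kappa$. The connectives $\wedge,\vee,\to,\leftrightarrow,\Diamond$ are the usual abbreviations. The formulas in $\Form_\omega(G)$ are called \emph{finitary}.

A \emph{sequent} is an expression $\Gamma\Rightarrow\Delta$, where $\Gamma$ and $\Delta$ are subsets of $F$ \emph{of any cardinality}. Commas denote unions, and $\neg S$ and $\Box S$ are formed elementwise. A \emph{theory} is a set $T\subseteq F$. The \emph{axioms} of $\T$ are the members of $T$ and the substitution instances in $F$ of the members of $L$.

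\subsection{Rules}

Below, $S$ is any set of formulas, $\fS$ is any family of sets of fewer than $\kappa$ formulas, and $\Ch(\fS)$ is the set of choice functions on $\fS$. The structural rules are
\[
\frac{}{\varphi\Rightarrow\varphi}\ \mathrm{Ax}
\qquad\qquad
\frac{\Gamma\Rightarrow\Delta}{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}\ \mathrm{W}
\]
\[
\frac{\Gamma\Rightarrow\Delta,\varphi\ \ (\text{all }\varphi\in S)\qquad S,\Gamma'\Rightarrow\Delta'}
{\Gamma,\Gamma'\Rightarrow\Delta,\Delta'}\ \mathrm{Cut}
\]
The Boolean rules are
\[
\frac{\Gamma\Rightarrow\Delta,S}{\neg S,\Gamma\Rightarrow\Delta}\ \mathrm{L}\neg
\qquad\qquad
\frac{S,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta,\neg S}\ \mathrm{R}\neg
\]
\[
\frac{\bigcup\fS,\Gamma\Rightarrow\Delta}{\{\bigwedge S\}_{S\in\fS},\Gamma\Rightarrow\Delta}\ \mathrm{L}{\wedge}
\qquad
\frac{\Gamma\Rightarrow\Delta,\{c(S)\}_{S\in\fS}\ \ (\text{all }c\in\Ch(\fS))}
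{\Gamma\Rightarrow\Delta,\{\bigwedge S\}_{S\in\fS}}\ \mathrm{R}{\wedge}
\]
\[
\frac{\{c(S)\}_{S\in\fS},\Gamma\Rightarrow\Delta\ \ (\text{all }c\in\Ch(\fS))}
{\{\bigvee S\}_{S\in\fS},\Gamma\Rightarrow\Delta}\ \mathrm{L}{\vee}
\qquad
\frac{\Gamma\Rightarrow\Delta,\bigcup\fS}{\Gamma\Rightarrow\Delta,\{\bigvee S\}_{S\in\fS}}\ \mathrm{R}{\vee}
\]
The rules for $\Box$ and for the axioms are
\[
\frac{S\Rightarrow\varphi}{\Box S\Rightarrow\Box\varphi}\ \mathrm{Nec}
\qquad\qquad
\frac{S,\Gamma\Rightarrow\Delta}{\Gamma\Rightarrow\Delta}\ \mathrm{T,L}\quad(S\text{ a set of axioms})
\]
together with the \emph{local finiteness rule}, for sets $S_n$ $(n\in\omega)$ of fewer than $\kappa$ formulas:
\[
\frac{\{\Box^n\bigvee I\}_{n\in\omega},\Gamma\Rightarrow\Delta\ \ (\text{all finite }I\subseteq\bigcup_n S_n)}
{\{\Box^n\bigvee S_n\}_{n\in\omega},\Gamma\Rightarrow\Delta}\ \mathrm{lf}
\]

\subsection{Proofs}

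A sequent is \emph{provable}, written $\T\vdash\Gamma\Rightarrow\Delta$, if it is the root of a well-founded tree of rule applications. By Ax and W, a sequent is provable whenever its two sides share a formula.

Put $\varphi\sim\psi$ if the sequent $\Rightarrow\varphi\leftrightarrow\psi$ is provable. The \emph{Lindenbaum algebra} $\LT_L(G,\kappa,T)$ is the quotient $F/{\sim}$, with the operations induced by the connectives. We write $[\varphi]$ for the class of $\varphi$.

\section{Completeness and Lindenbaum Algebras}\label{sec:sem}

A \emph{valuation} $v\colon G\to M$ into a complete modal algebra extends to $F$ by recursion.

\begin{defn}
We write $\T\vDash\Gamma\Rightarrow\Delta$ if $\bigwedge v(\Gamma)\leq\bigvee v(\Delta)$ for every valuation $v$ into a profinite $L$-algebra that sends all members of $T$ to $\top$.
\end{defn}

A valuation into $\Pow(W)$ is a Kripke model on $W$. We say that $\Gamma\Rightarrow\Delta$ \emph{holds} at a point if some member of $\Gamma$ is false there or some member of $\Delta$ is true there.

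\begin{prop}[Soundness]\label{prop:sound}
If $\T\vdash\Gamma\Rightarrow\Delta$, then $\T\vDash\Gamma\Rightarrow\Delta$.
\end{prop}

\begin{proof}
Everything in a profinite algebra is computed componentwise. So it suffices to take a model on a finite frame for $L$ in which $T$ is true everywhere, and to show by induction on proofs that provable sequents hold at every point.

The structural and Boolean rules are sound point by point: for L$\vee$ choose a true member of each $S\in\fS$, and for R$\wedge$ a false one. The rules Nec and T,L are clearly sound. For lf, let all $\Box^n\bigvee S_n$ be true at $w$. Then each $u\in w^*$ satisfies some member of $\bigcup_nS_n$. Choosing one for each $u$ gives a finite set $I$ such that all $\Box^n\bigvee I$ are true at $w$. By the premise indexed by $I$, the sequent $\Gamma\Rightarrow\Delta$ holds at $w$.
\end{proof}

\subsection{The canonical model}

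For $w\subseteq F$, put $\overline w=F\setminus w$.

\begin{defn}
A \emph{world} is a set $w\subseteq F$ such that $w\Rightarrow\overline w$ is not provable. The \emph{canonical model} is the set $W$ of all worlds, where $w\prec u$ means that $\{\varphi\mid\Box\varphi\in w\}\subseteq u$, and where $p\in G$ is true at $w$ if and only if $p\in w$. We write $\val\varphi$ for the set of worlds at which $\varphi$ is true.
\end{defn}

\begin{lem}[Extension]\label{lem:ext}
A sequent $\Gamma\Rightarrow\Delta$ is unprovable if and only if there is a world $w$ with $\Gamma\subseteq w$ and $\Delta\subseteq\overline w$.
\end{lem}

\begin{proof}
If there is such a world, the sequent is unprovable by the rule W. Suppose there is none. Then
\begin{equation}\label{eq:part}
w,\Gamma\Rightarrow\Delta,\overline w
\end{equation}
is provable for every $w\subseteq F$. Indeed, either its two sides share a formula, or $\Gamma\subseteq w$ and $\Delta\subseteq\overline w$. In the second case $w$ is not a world, and \eqref{eq:part} is the provable sequent $w\Rightarrow\overline w$.

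By L$\neg$, all the sequents $w,\neg\overline w,\Gamma\Rightarrow\Delta$ are provable. These are the premises of L$\vee$ for the family of all pairs $\{\varphi,\neg\varphi\}$, so we obtain
\[
\{\varphi\vee\neg\varphi\}_{\varphi\in F},\Gamma\Rightarrow\Delta.
\]
Each $\Rightarrow\varphi\vee\neg\varphi$ is provable by Ax, R$\neg$ and R$\vee$. One Cut now gives $\Gamma\Rightarrow\Delta$.
\end{proof}

\begin{lem}[Truth]\label{lem:truth}
A formula is true at a world $w$ if and only if it belongs to $w$.
\end{lem}

\begin{proof}
We argue by induction on the formula. By Lemma~\ref{lem:ext}, a world containing the left side of a provable sequent meets its right side. The Boolean cases therefore follow from the sequents
\[
\varphi,\neg\varphi\Rightarrow\emptyset,\qquad \emptyset\Rightarrow\varphi,\neg\varphi,
\]
\[
\textstyle S\Rightarrow\bigwedge S,\qquad \bigvee S\Rightarrow S,\qquad
\bigwedge S\Rightarrow\psi,\qquad \psi\Rightarrow\bigvee S\qquad(\psi\in S),
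\]
each of which is obtained by one Boolean rule from sequents whose sides share a formula.

If $\Box\varphi\in w$, then $\varphi$ belongs to every successor of $w$. If $\Box\varphi\notin w$, put $S=\{\psi\mid\Box\psi\in w\}$. The sequent $\Box S\Rightarrow\Box\varphi$ is unprovable, so by Nec the sequent $S\Rightarrow\varphi$ is unprovable too. Lemma~\ref{lem:ext} gives a world $u\supseteq S$ with $\varphi\notin u$, and $w\prec u$.
\end{proof}

The two lemmas together say that
\begin{equation}\label{eq:can}
\T\vdash\Gamma\Rightarrow\Delta\quad\iff\quad\Gamma\Rightarrow\Delta\text{ holds at every world.}
\end{equation}
In particular, by Ax and T,L, the axioms of $\T$ are true at every world.

\begin{lem}[Separation]\label{lem:sep}
If $B\subseteq A\subseteq W$ and $|A|<\kappa$, then there is a formula $\beta$ with $\val\beta\cap A=B$.
\end{lem}

\begin{proof}
Distinct worlds $a,b$ are distinct sets of formulas. By Lemma~\ref{lem:truth}, and negating if necessary, there is a formula $\delta_{a,b}$ false at $a$ and true at $b$. Take
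\[
\beta=\bigwedge_{a\in A\setminus B}\ \bigvee_{b\in B}\delta_{a,b}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lf}
If $\kappa$ is uncountable, then for every world $w$ the frame $w^*$ is finite and validates $L$. Hence $\Pow(W)$ is a profinite $L$-algebra.
\end{prop}

\begin{proof}
Suppose that $w^*$ contains infinitely many distinct worlds $u_0,u_1,\dots$. By Lemma~\ref{lem:sep}, there are formulas $\beta_i$ such that $\beta_i$ is true at $u_j$ exactly when $i=j$. Put
\[
\textstyle S=\{\beta_i\mid i\in\omega\}\cup\{\neg\bigvee_{i\in\omega}\beta_i\}.
\]
Each member of $S$ is true at no more than one $u_j$. So, for every finite $I\subseteq S$, the formula $\bigvee I$ is false at some $u_j$, and $\Box^n\bigvee I\in\overline w$ for some $n$. Thus the two sides of
\[
\textstyle\{\Box^n\bigvee I\}_{n\in\omega},w\Rightarrow\overline w
\]
share a formula. The rule lf, with $S_n=S$ for all $n$, now proves
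\[
\textstyle\{\Box^n\bigvee S\}_{n\in\omega},w\Rightarrow\overline w.
\]
But $\bigvee S$ is true everywhere, so all the formulas $\Box^n\bigvee S$ belong to $w$. We have therefore proved $w\Rightarrow\overline w$, a contradiction. Hence $w^*$ is finite.

Next, let $\chi(p_1,\dots,p_k)\in L$, and assign subsets $B_1,\dots,B_k$ of $w^*$ to its variables. By Lemma~\ref{lem:sep}, there are formulas $\gamma_i$ with $\val{\gamma_i}\cap w^*=B_i$. Under our assignment, the value of $\chi$ in $\Pow(w^*)$ is $\val{\chi(\gamma_1,\dots,\gamma_k)}\cap w^*$. This is all of $w^*$, because $\chi(\gamma_1,\dots,\gamma_k)$ is an axiom. So $w^*$ validates $L$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\T=(G,\kappa,L,T)$, where $\kappa$ is an uncountable regular cardinal.
\begin{enumerate}
\item[\rm(i)] For every sequent, $\T\vdash\Gamma\Rightarrow\Delta$ if and only if $\T\vDash\Gamma\Rightarrow\Delta$.
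\item[\rm(ii)] If $\kappa>2^{|G|}$, then $[\varphi]\mapsto\val\varphi$ is an isomorphism $\LT_L(G,\kappa,T)\cong\Pow(W)$. In particular, $\LT_L(G,\kappa,T)$ is a profinite $L$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
(i) One direction is Proposition~\ref{prop:sound}. For the other, let $\T\vDash\Gamma\Rightarrow\Delta$. The algebra $\Pow(W)$ is a profinite $L$-algebra by Proposition~\ref{prop:lf}, and $T$ is true at every world. So the sequent holds at every world, and it is provable by~\eqref{eq:can}.

(ii) By~\eqref{eq:can}, we have $\varphi\sim\psi$ if and only if $\val\varphi=\val\psi$. Hence $\sim$ is a congruence, and $[\varphi]\mapsto\val\varphi$ is an embedding of modal algebras.

By Lemma~\ref{lem:truth}, a world $w$ is the set of formulas true at the root of the finite model $w^*$. Up to isomorphism, a finite rooted model is given by a natural number $n$, a relation on $n$ points, a root, and $n$ subsets of $G$. Therefore
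\[
|W|\leq\max(\aleph_0,2^{|G|})<\kappa.
\]
Lemma~\ref{lem:sep}, with $A=W$, now shows that the embedding is onto.
\end{proof}

The hypothesis of~\cite{DG25} on $\kappa$ implies both of ours, so Theorem~\ref{thm:main} contains their two theorems. The converse of (ii), also noted there, needs only soundness.

\begin{prop}
Every profinite $L$-algebra $M$ is isomorphic to a Lindenbaum algebra $\LT_L(G,\kappa,T)$, where $G$ is the underlying set of $M$ and $\kappa$ is any infinite regular cardinal.
\end{prop}

\begin{proof}
Let $v\colon G\to M$ be the identity valuation, and put $T=\{\varphi\mid v(\varphi)=\top\}$. By soundness, $\varphi\sim\psi$ implies $v(\varphi)=v(\psi)$. Conversely, if $v(\varphi)=v(\psi)$, then $\varphi\leftrightarrow\psi\in T$, so $\varphi\sim\psi$. Thus $[\varphi]\mapsto v(\varphi)$ is an embedding, and it is clearly onto.
\end{proof}

\subsection{Normal forms and cardinal bounds}

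The normal form theorem~\cite[Theorem 5]{DG25} played no part above. It can be recovered from the canonical model by the argument of Hennessy and Milner~\cite{HM}.

\begin{cor}
If $\kappa>\max(\aleph_0,2^{|G|})$, then every formula is provably equivalent to a conjunction of disjunctions of finitary formulas.
\end{cor}

\begin{proof}
Write $w\equiv w'$ if the two worlds contain the same finitary formulas. If $w\equiv w'$ and $w\prec u$, then $u\equiv u'$ for some successor $u'$ of $w'$. Otherwise, for each of the finitely many successors $u'$ of $w'$, we could choose a finitary $\theta_{u'}\in u'\setminus u$, and $\Box\bigvee_{u'}\theta_{u'}$ would be a finitary formula in $w'\setminus w$.

An induction on formulas now shows that $\equiv$-related worlds satisfy the same formulas, so they are equal. Hence the formulas $\delta_{a,b}$ in Lemma~\ref{lem:sep} can be chosen finitary. Given $\varphi$, apply that lemma with $A=W$ and $B=\val\varphi$.
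\end{proof}

We end by showing that neither hypothesis on $\kappa$ can be dropped. In both examples $G=\{p_i\mid i\in\omega\}$ and $T=\emptyset$.

\begin{example}
Completeness fails for $\kappa=\omega$ and $L=K4$. Put
\[
\Gamma=\{\Diamond(p_i\wedge\neg p_j)\mid i<j\}.
\]
In a finite model, two of the variables have the same truth set. So $\Gamma\Rightarrow\emptyset$ holds in all finite models, and $\T\vDash\Gamma\Rightarrow\emptyset$. On the other hand, for $\kappa=\omega$ the calculus is sound for all transitive models: in lf one can take $I=S_0\cup S_1$. Consider a root with successors $u_0,u_1,\dots$ and no further arrows, where $p_i$ is true only at $u_i$. All of $\Gamma$ is true at the root, so $\Gamma\Rightarrow\emptyset$ is not provable.
\end{example}

\begin{example}
Let $L=K+(\Box p\leftrightarrow p)$ and $\kappa=\aleph_1$. Each world sees only itself, so it is determined by the variables it contains. By soundness, the formulas true in any one-point reflexive model form a world. Thus $W$ is the Cantor space $2^G$, and the sets $\val\varphi$ are its Borel subsets. They include all singletons but not all subsets, so the Lindenbaum algebra is not complete, and hence not profinite. Under the continuum hypothesis $\kappa=2^{|G|}$ here, so the strict inequality in Theorem~\ref{thm:main}(ii) cannot be weakened to $\kappa\geq2^{|G|}$.
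\end{example}

\section{Conclusions and further work}\label{sec:concl}

We have obtained the completeness of the calculus of~\cite{DG25}, and the profiniteness of its Lindenbaum algebras, from the local finiteness of its canonical model. The proof also shows how much of the calculus is needed.

\begin{enumerate}
\item The rule lf was applied once, with all the $S_n$ equal to a single countable set. For uncountable $\kappa$, the calculus with lf restricted to such instances is therefore still complete, and it proves the same sequents.
\item Cut was also applied once, in Lemma~\ref{lem:ext}, and only to instances of the excluded middle. That application involves all formulas of the language, so it relies on sequents being unbounded in size. Our argument does not settle the question, raised in~\cite{DG25}, of finding a cut-free version of the calculus.
\end{enumerate}

\begin{thebibliography}{99}

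\bibitem{CZ} A.~Chagrov and M.~Zakharyaschev. \emph{Modal Logic}. Oxford University Press, 1997.

\bibitem{DG24} M.~De Berardinis and S.~Ghilardi. Profiniteness, monadicity and universal models in modal logic. \emph{Annals of Pure and Applied Logic}, 175, 2024. arXiv:2305.04592.

\bibitem{DG25} M.~De Berardinis and S.~Ghilardi. A proof theory for profinite modal algebras. arXiv:2507.06007, 2025. Numbering refers to the version dated March 2026.

\bibitem{HM} M.~Hennessy and R.~Milner. Algebraic laws for nondeterminism and concurrency. \emph{Journal of the ACM}, 32:137--161, 1985.

\bibitem{MT} S.~Maehara and G.~Takeuti. A formal system of first-order predicate calculus with infinitely long expressions. \emph{Journal of the Mathematical Society of Japan}, 13(4):357--370, 1961.

\bibitem{MPS} M.~Mojtahedi, F.~Pakhomov and G.~Sold\`a. Infinitary provability logic. arXiv:2609.24795, 2026.

\bibitem{Radev} S.~Radev. Infinitary propositional normal modal logic. \emph{Studia Logica}, 46:291--309, 1987.

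\bibitem{Seg} K.~Segerberg. A model existence theorem in infinitary propositional modal logic. \emph{Journal of Philosophical Logic}, 23:337--367, 1994.

\bibitem{SS} D.~J. Shoesmith and T.~J. Smiley. \emph{Multiple-Conclusion Logic}. Cambridge University Press, 1978.

\bibitem{Tak} G.~Takeuti. \emph{Proof Theory}. North-Holland, second edition, 1987.

\end{thebibliography}

\end{document}
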